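\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Pf{\operatorname{Pf}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\trans{{}^t\!}
\newcommand\bd[1]{\langle #1 \rangle}

\title{Bordered Matrices and the Pfaffian Cauchy--Binet Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Okada's Pfaffian analogue of the Cauchy--Binet formula.
The proof is an induction on the number of columns, and needs only the definition
of Pfaffians and elementary row/column operations.
The same induction also proves his analogue of the Ishikawa--Wakayama minor-summation formula.
\end{abstract}

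\section{Introduction}

The purpose of this note is to show that the two Pfaffian summation formulas of Okada \cite{Okada}
can be proved by removing one column at a time.

These formulas concern Pfaffians of bordered matrices.
Given an $N \times N$ skew-symmetric matrix $X$ and a matrix $U$ with $N$ rows, we write
\[
X\bd{U} = \begin{pmatrix} X & U \\ -\trans U & O \end{pmatrix}.
\]
Pfaffians of this shape appear in Nimmo's formula \cite{Nimmo} for Schur $Q$-functions.
Okada used his summation formulas to derive from it the Cauchy-type identity,
the Pfaffian formula for skew $Q$-functions, and a Littlewood-type identity.

Let $[l] = \{1, \dots, l\}$, and let $S_K$ denote the submatrix of $S$ formed by the columns
indexed by $K$, taken in increasing order.
The main theorem of \cite{Okada} reads as follows.

\begin{theorem}
\label{thm:intro}
(Okada \cite[Theorem~1.1]{Okada}; Theorem~\ref{thm:CB} below)
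Suppose that $m, n, l \ge 0$ and $m \equiv n \bmod 2$.
For skew-symmetric matrices $A$, $B$ of orders $m$, $n$,
and matrices $S$, $T$ of sizes $m \times l$, $n \times l$, we have
\[
\sum_{\substack{K \subset [l] \\ \# K \equiv m \bmod 2}}
 \Pf A\bd{S_K} \, \Pf B\bd{T_K}
=
(-1)^{\binom{n}{2}}
\Pf \begin{pmatrix} A & S \, \trans T \\ -T \, \trans S & -B \end{pmatrix}.
\]
\end{theorem}

Okada first establishes a Laplace-type expansion for Pfaffians by counting inversions
\cite[Proposition~2.3]{Okada}.
He then specializes it to a summation lemma \cite[Lemma~3.1]{Okada},
applies the lemma to a matrix of order $m+n+2l$, and reduces this matrix by a block congruence.
Each stage has its own parity computation.
We know of no other proof of Theorem~\ref{thm:intro} in the literature,
although neighbouring formulas have several.
The minor-summation formula \cite{IW} has been reproved by lattice paths \cite{IW3}
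and by a multilinearity argument \cite{Chern},
and Lee \cite[Lemma~4.1]{Lee} uses Grassmann variables to prove a form of the case $m=n=0$
of Okada's lemma.

Our proof dispenses with the Laplace-type expansion and the summation lemma,
and no minors occur in it.
It rests on the following observation:
\emph{the terms with $1 \in K$ form a sum of the same kind, with one column fewer,
in which the first columns of $S$ and $T$ have become part of $A$ and $B$.}
The terms with $1 \notin K$ obviously form such a sum as well.
By induction each of the two parts is a single Pfaffian,
and one elimination step adds the two Pfaffians together.

This paper is arranged as follows.
Section~2 fixes notation and carries out the elimination step.
In Section~3 we prove Theorem~\ref{thm:intro},
and then its signed variant and the analogue of the minor-summation formula.

\section{Pfaffians}

In this section we list the standard facts that we use, and prove a classical addition formula.

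\subsection{Basic properties}

Matrices have entries in an arbitrary commutative ring,
and skew-symmetric matrices are understood to have zero diagonal.
The Pfaffian of a skew-symmetric matrix $X = (x_{ij})$ of order $2r$ is
\[
\Pf X = \sum \sgn(i_1, j_1, \dots, i_r, j_r) \, x_{i_1 j_1} \cdots x_{i_r j_r},
\]
where the sum is over all perfect matchings $\{ \{i_1,j_1\}, \dots, \{i_r,j_r\} \}$ of $[2r]$
with $i_k < j_k$, and $\sgn$ is the sign of the displayed permutation.
The empty matrix has Pfaffian $1$.
We use two textbook properties (see \cite[Section~2]{Stembridge} for background).
\begin{enumerate}
\item[(P1)]
We have $\Pf (P X \, \trans P) = \det P \cdot \Pf X$ for any square matrix $P$ of order $2r$.
We need this only for elementary operations:
interchanging two rows/columns changes the sign of the Pfaffian,
and adding a multiple of one row/column to another preserves it.
\item[(P2)]
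The Pfaffian of a block diagonal matrix with diagonal blocks $X$ and $Y$
is $\Pf X \cdot \Pf Y$ if both orders are even, and $0$ if both are odd.
Indeed, only matchings that pair each block with itself contribute.
\end{enumerate}

If $u$ is a column vector and $\widetilde{U}$ denotes $U$ with a zero row appended at the bottom,
then we have the equality of matrices
\begin{equation}
\label{eq:absorb}
X\bd{u, U}
=
\begin{pmatrix} X & u & U \\ -\trans u & 0 & O \\ -\trans U & O & O \end{pmatrix}
=
\bigl( X\bd{u} \bigr) \bd{\widetilde{U}}.
\end{equation}

\subsection{An addition formula}

The next lemma is a known addition formula for Pfaffians (see Hirota \cite[Chapter~2]{Hirota}).
Its proof is a one-pivot version of the congruence used in \cite[Section~3]{Okada}.

\begin{lemma}
\label{lem:add}
If $X$ is a skew-symmetric matrix of even order $N$, and $u$, $v$ are column vectors of length $N$, then
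\[
\Pf X + \Pf X\bd{u,v} = \Pf \bigl( X - u \, \trans v + v \, \trans u \bigr).
\]
\end{lemma}

\begin{proof}
Consider the matrices
\[
Z = \begin{pmatrix} X & u & v \\ -\trans u & 0 & 1 \\ -\trans v & -1 & 0 \end{pmatrix},
\qquad
Z' = \begin{pmatrix} X - u \, \trans v + v \, \trans u & O & O \\ O & 0 & 1 \\ O & -1 & 0 \end{pmatrix}.
\]
In $\Pf Z$, the matchings that contain the pair $\{N+1, N+2\}$ contribute $\Pf X$,
and the others contribute $\Pf X\bd{u,v}$.
For each $i \le N$, add $u_i$ times row/column $N+2$ and $-v_i$ times row/column $N+1$
to row/column $i$.
This turns $Z$ into $Z'$, so $\Pf Z = \Pf (X - u \, \trans v + v \, \trans u)$ by (P1) and (P2).
\end{proof}

\section{Proofs of the summation formulas}

In this section we prove Theorems~3.2 and 3.4 of \cite{Okada}.
We begin with the analogue of the Cauchy--Binet formula.

\begin{theorem}
\label{thm:CB}
With $A$, $B$, $S$, $T$ as in Theorem~\ref{thm:intro}, we have
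\begin{equation}
\label{eq:CB}
\sum_K \Pf A\bd{S_K} \, \Pf B\bd{T_K}
=
(-1)^{\binom{n}{2}}
\Pf \begin{pmatrix} A & S \, \trans T \\ -T \, \trans S & -B \end{pmatrix},
\end{equation}
the sum being over the subsets $K \subset [l]$ with $\# K \equiv m \bmod 2$.
\end{theorem}

\begin{remark}
For $m=n$ and $A=B=O$, this is the classical Cauchy--Binet formula.
The proof below does not assume that case.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:CB}]
We use induction on $l$, for all $m$ and $n$ simultaneously.
If $l=0$, then $S \, \trans T = O$ and (P2) applies.
For odd $m$ and $n$ both sides vanish.
For even $m$ and $n$ both sides equal $\Pf A \cdot \Pf B$,
because $\Pf(-B) = (-1)^{n/2} \Pf B = (-1)^{\binom{n}{2}} \Pf B$.

Let $l>0$. Split off the first columns, $S = (p, S')$ and $T = (q, T')$, and put
\[
C = S' \, \trans T',
\qquad
X = \begin{pmatrix} A & C \\ -\trans C & -B \end{pmatrix},
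\qquad
u = \begin{pmatrix} p \\ O \end{pmatrix},
\qquad
v = \begin{pmatrix} O \\ -q \end{pmatrix}.
\]
Since $S \, \trans T = C + p \, \trans q$, the matrix on the right of (\ref{eq:CB}) is
$X - u \, \trans v + v \, \trans u$.

The terms with $1 \notin K$ form the left side of (\ref{eq:CB}) for $(A, B, S', T')$.
By the induction hypothesis their sum is $(-1)^{\binom{n}{2}} \Pf X$.

By (\ref{eq:absorb}), the terms with $1 \in K$ form the left side of (\ref{eq:CB}) for
$(A\bd{p}, B\bd{q}, \widetilde{S'}, \widetilde{T'})$,
with $K \setminus \{1\}$ as the summation index and $(m+1,n+1,l-1)$ in place of $(m,n,l)$.
By the induction hypothesis their sum is
\[
(-1)^{\binom{n+1}{2}}
\Pf \begin{pmatrix}
 A & p & C & O \\
 -\trans p & 0 & O & 0 \\
 -\trans C & O & -B & -q \\
 O & 0 & \trans q & 0
\end{pmatrix}
=
(-1)^{\binom{n}{2}} \Pf X\bd{u,v}.
\]
Here we have moved row/column $m+1$ past the next $n$ rows/columns,
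and used $\binom{n+1}{2} = \binom{n}{2} + n$.
Adding the two sums by Lemma~\ref{lem:add} gives (\ref{eq:CB}).
\end{proof}

Okada's Theorem~3.2 also contains a signed form of the identity, which follows at once.

\begin{corollary}
With the same notation and range of summation, we have
\[
\sum_K (-1)^{\binom{\# K}{2}} \Pf A\bd{S_K} \, \Pf B\bd{T_K}
=
\Pf \begin{pmatrix} A & S \, \trans T \\ -T \, \trans S & B \end{pmatrix}.
\]
\end{corollary}

\begin{proof}
Replace $B$ by $-B$ in (\ref{eq:CB}), and write $k = \# K$.
Every nonzero term of $\Pf B\bd{T_K}$ contains exactly $(n-k)/2$ entries of $B$,
so this Pfaffian is multiplied by $(-1)^{(n-k)/2}$.
This sign equals $(-1)^{\binom{n}{2} - \binom{k}{2}}$,
since $\binom{n}{2} - \binom{k}{2} = \frac{n-k}{2} (n+k-1)$ and $n+k-1$ is odd.
\end{proof}

The same induction proves the analogue of the minor-summation formula.
We write $B(K)$ for the principal submatrix of $B$ indexed by $K$.

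\begin{theorem}
\label{thm:IW}
(Okada \cite[Theorem~3.4]{Okada})
Suppose that $m$ is even.
For skew-symmetric matrices $A$, $B$ of orders $m$, $l$, and a matrix $S$ of size $m \times l$, we have
\begin{equation}
\label{eq:IW}
\sum_K \Pf B(K) \, \Pf A\bd{S_K} = \Pf \bigl( A - S B \, \trans S \bigr),
\end{equation}
the sum being over the subsets $K \subset [l]$ of even size.
\end{theorem}

\begin{remark}
The case $A=O$ is the formula of Ishikawa and Wakayama \cite{IW}, which again is not assumed.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:IW}]
We use induction on $l$, for all even $m$ simultaneously.
For $l=0$ both sides are $\Pf A$.
Let $l>0$, write $B = (b_{ij})$ and $S = (s_1, \dots, s_l) = (s_1, S')$, and put
\[
B' = B(\{2, \dots, l\}),
\qquad
X = A - S' B' \, \trans S',
\qquad
u = s_1,
\qquad
v = \sum_{j=2}^l b_{1j} s_j.
\]
Then $A - S B \, \trans S = X - u \, \trans v + v \, \trans u$,
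and by the induction hypothesis the terms with $1 \notin K$ add up to $\Pf X$.

For $K = \{ 1 < k_2 < \dots < k_r \}$, the usual expansion along the first row/column is
\[
\Pf B(K) = \sum_{i=2}^r (-1)^i \, b_{1 k_i} \Pf B(K \setminus \{1, k_i\}).
\]
In $\Pf A\bd{S_K}$, moving $s_{k_i}$ to the second place in the border gives the same sign $(-1)^i$.
Hence the terms with $1 \in K$ add up to
\[
\sum_L \Pf B(L) \sum_{j \in \{2, \dots, l\} \setminus L} b_{1j} \Pf A\bd{u, s_j, S_L}
=
\sum_L \Pf B(L) \, \Pf A\bd{u, v, S_L},
\]
where $L$ ranges over the subsets of $\{2, \dots, l\}$ of even size.
The equality holds because $\Pf A\bd{u, s_j, S_L}$ is linear in the column $s_j$,
and vanishes by (P1) when $j \in L$.
By (\ref{eq:absorb}), the last sum is the left side of (\ref{eq:IW}) for
$A\bd{u,v}$, $B'$, and $S'$ with two zero rows appended.
By the induction hypothesis it equals $\Pf X\bd{u,v}$,
and Lemma~\ref{lem:add} gives (\ref{eq:IW}).
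\end{proof}

\end{document}
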